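\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\Yg}{\mathrm{Y}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Singular solutions of the $RLL$-relation]{Singular solutions of the $RLL$-relation and Coulomb branches of star-shaped quivers}
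\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symplectic leaves of the Sklyanin bracket on matrix polynomials of arbitrary size and rank, and we quantize every leaf by an explicit polynomial solution of the $RLL$-relation for the Yang $R$-matrix. A leaf of $N\times M$ matrices of rank $k$ turns out to coincide, outside codimension two, with a Coulomb branch of the star-shaped quiver $T_{k-1,N-k+1,M-k+1}$. Consequently, the Yangian quantization of $\Oc(\mathfrak{gl}_N((z^{-1})))$ due to Krylov and Rybnikov maps to quantized Coulomb branches of type $D$, $E$, affine $E$ and wild type. We also describe by matrix polynomials the Coulomb branch of every star-shaped quiver with three legs which is framed along one leg.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The $RLL$-relation of Faddeev, Reshetikhin and Takhtajan \cite{FRT} for the Yang $R$-matrix $R(u)=1-hPu^{-1}$,
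\begin{equation}\label{rll}
R(u-v)\,L_1(u)\,L_2(v)=L_2(v)\,L_1(u)\,R(u-v),
\end{equation}
defines the Yangian of $\mathfrak{gl}_N$ if one requires $L(u)=1+O(u^{-1})$. Without this requirement it defines the algebra of Krylov and Rybnikov \cite{KR}, which quantizes the Sklyanin bracket on all matrix-valued Laurent series. Bagnoli and Ko\v{z}i\'{c} \cite{BK} constructed quantum vertex algebras whose modules carry an action of this algebra.

The solutions of \eqref{rll} are well understood when $L(u)$ is invertible. Shapiro \cite{Sh} proved that the symplectic leaves of monic matrix polynomials are classified by the Smith form; see also \cite{HM}. Frassek, Pestun and Tsymbaliuk \cite{FPT} obtained invertible polynomial solutions from antidominantly shifted Yangians. Their entries lie in the quantized Coulomb branches \cite{BFN1,BFN2} of quivers of type $A$, whose leaves were determined by Muthiah and Weekes \cite{MW}. To reach the other classical types, one changes the $R$-matrix \cite{FT}. However, the Poisson space quantized in \cite{KR} also contains singular matrices, and these are the ones which appear in \cite{BK}. Indeed, the locality relation of the quantum vertex algebra $V(R^+)$ in \cite{BK} involves two different expansions of $u(u-h)^{-1}R(u)$. A polynomial solution of \eqref{rll} satisfies it only if $(1-P)L_1(v+h)L_2(v)=0$, that is, if its quantum minors of order two vanish.

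In this paper, we find all symplectic leaves of matrix polynomials, with no assumption on the rank, and we quantize them. The answer is no longer of type $A$. The leaves of $N\times M$ matrices of rank $k$ are governed by the quiver
\begin{equation}\label{quiver}
\begin{array}{ccl}
 & & k'\to(k+1)'\to\cdots\to(N-1)'\\
 &\nearrow& \\
1\to 2\to\cdots\to k-1 & & \\
 &\searrow& \\
 & & k''\to(k+1)''\to\cdots\to(M-1)''.
\end{array}
\end{equation}
Each leaf is an open subset of a Coulomb branch of this quiver, with complement of codimension at least two. The invariant factors of $L(u)$ give the framing and the masses, and its left and right Kronecker minimal indices give the dimension vector on the two right-hand legs. Every star-shaped graph with three legs occurs. For example, the $9\times 8$ pencils with leading coefficient $\diag(1^7,0)$, rank $7$ at every point, left minimal indices $2,2$ and right minimal index $3$ form a leaf. Its ring of regular functions is that of the Coulomb branch of the affine quiver $E_8^{(1)}$ for the minimal imaginary root.

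Several earlier ideas enter the paper. The graph \eqref{quiver} is the graph $T_{p,q,r}$ which Weyman \cite{W} attached to free resolutions of length three whose middle map has size $N\times M$ and rank $k$; see also \cite{GNW}. That theory is not used below, but it explains the coincidence. Hua and Polishchuk \cite{HP} studied the leaves of a related elliptic bracket by means of complexes of vector bundles. Coulomb branches of star-shaped quivers were investigated by abelianization in \cite{DG}. We recognize them through the gluing construction of Teleman \cite{T}, in the form given by Gannon and Webster \cite{GW}. Our smoothness argument is modelled on \cite{MW}, and our difference operators are those of \cite{GKLO,BFN2}. To the best of our knowledge, the relation between singular matrix polynomials and these Coulomb branches is new.

Here is an outline of the paper. Section \ref{prelim} collects the required facts on Coulomb branches. In Section \ref{varieties}, we attach a smooth variety $\Xc$ of matrix polynomials to an arbitrary dimension vector for \eqref{quiver} and an arbitrary framing of its left-hand leg. In Section \ref{coulomb}, we prove that the Coulomb branch is the affine closure of $\Xc$ (Theorem \ref{thmA}). Next, in Section \ref{quantum}, we construct singular solutions of \eqref{rll} over the quantized Coulomb branch (Theorem \ref{thmB}). These results are combined in Section \ref{leaves} into the classification and quantization of the leaves (Theorem \ref{thmC}). Finally, Section \ref{exceptional} is devoted to the exceptional types.

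\section{Preliminaries}\label{prelim}

We begin by fixing the notation and recalling what we need from \cite{BFN1,BFN2}. Let $1\leqslant k\leqslant\min(N,M)$. We write $[j]=\{1,\ldots,j\}$ and $e_{[j]}=e_1\wedge\ldots\wedge e_j$, and we denote the matrix units by $e_{ij}$. The groups $U^\pm\subset B^\pm$ are the upper and lower unitriangular and triangular subgroups of a special linear group whose size will be clear from the context.

In terms of matrix entries, \eqref{rll} reads
\begin{equation}\label{rllentries}
(u-v)\,[L_{ij}(u),L_{rs}(v)]=h\big(L_{rj}(u)L_{is}(v)-L_{rj}(v)L_{is}(u)\big).
\end{equation}
This makes sense for rectangular matrices. It is preserved by $L\mapsto ALB$ for constant matrices $A,B$ of any size. Its classical limit is the Sklyanin bracket
\begin{equation}\label{skl}
(u-v)\,\{L_{ij}(u),L_{rs}(v)\}=L_{rj}(u)L_{is}(v)-L_{rj}(v)L_{is}(u),
\end{equation}
a Poisson structure on the space of $N\times M$ matrix polynomials of degree at most any given number.

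Let $\Gamma$ be the quiver \eqref{quiver}. We set $j'=j''=j$ for $j<k$, so that $\Gamma$ is the union of the chains $1'\to\cdots\to(N-1)'$ and $1''\to\cdots\to(M-1)''$. Fix nonnegative integers $a_i$ for $i\in\Gamma$, and monic polynomials $d_1\mid d_2\mid\ldots\mid d_k$ in $\CC[u]$. Put
$$
\delta_j=d_1\cdots d_j,\qquad Z_j=d_{j+1}/d_j\quad\text{for }j<k,\qquad Z_i=1\quad\text{for the other }i\in\Gamma.
$$
For variables $w_{i,s}$, where $i\in\Gamma$ and $s\in[a_i]$, let
$$
Q_i(u)=\prod_{s}(u-w_{i,s}),\qquad Q_i^{\rm out}=Z_i\prod_{i\to l}Q_l,\qquad Q_i^{\rm in}=\prod_{l\to i}Q_l .
$$
We set $Q_i=1$ and $a_i=0$ if $i$ is not a vertex. Finally, let $\overline Q_j=Q_j$ for $j<k$ and $\overline Q_j=Q_{j'}Q_{j''}$ for $j\geqslant k$, and define
\begin{equation}\label{mj}
m_j=\deg d_j+\deg\overline Q_j-\deg\overline Q_{j-1}\qquad\text{for }j\in[k].
\end{equation}

Let $\mathcal D_h$ be the $\CC[h]$-algebra of difference operators generated by the commuting elements $w_{i,s}$, the inverses of $w_{i,s}-w_{l,t}+rh$ for $(i,s)\neq(l,t)$ and $r\in\mathbb Z$, and the commuting elements $y_{i,s}^{\pm1}$. Conjugation by $y_{i,s}$ adds $h$ to $w_{i,s}$ and fixes the other variables. Define
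\begin{equation}\label{ef}
\se_{i,s}=\frac{Q_i^{\rm out}(w_{i,s})}{\prod_{t\neq s}(w_{i,s}-w_{i,t})}\,y_{i,s},\qquad
\sff_{i,s}=-\frac{Q_i^{\rm in}(w_{i,s})}{\prod_{t\neq s}(w_{i,s}-w_{i,t})}\,y_{i,s}^{-1}.
\end{equation}

Denote by $\Ac_h$ the quantized Coulomb branch algebra for the group $\prod_iGL_{a_i}$ and the representation
$$
\mathbf N=\bigoplus_{i\to l}\Hom(\CC^{a_l},\CC^{a_i})\oplus\bigoplus_{j<k}\Hom(\CC^{\deg Z_j},\CC^{a_j}),
$$
with the masses specialized to the roots of the $Z_j$. The Coulomb branch is $\Mc=\operatorname{Spec}\Ac$, where $\Ac=\Ac_h/h\Ac_h$. Its Poisson bracket is $h^{-1}[\,\cdot\,,\cdot\,]$ modulo $h$. Let $\Xi$ be the multiset of weights of $\mathbf N$. It consists of the functions $w_{i,s}-w_{l,t}$ for $i\to l$ and $w_{j,s}-z$ for the roots $z$ of $Z_j$. For a coweight $\lambda$ put
$$
\eta_\lambda=\prod_{\xi\in\Xi,\ \langle\xi,\lambda\rangle>0}\xi^{\langle\xi,\lambda\rangle}.
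$$
Let $\sigma$ be the automorphism of the field $\CC(w,y)$ which fixes the $w_{i,s}$ and satisfies
\begin{equation}\label{sigma}
\sigma(y_{i,s})=y_{i,s}\,Q_i^{\rm out}(w_{i,s})/Q_i^{\rm in}(w_{i,s}),\qquad\text{so that}\qquad\sigma(y^\lambda)=\pm\,y^\lambda\,\eta_\lambda/\eta_{-\lambda}.
\end{equation}
It preserves the Poisson bracket, because $\log(\sigma(y_{i,s})/y_{i,s})$ is, up to a constant, the derivative of $\sum_\xi\xi\log\xi$ with respect to $w_{i,s}$. Finally, let $\Zc=\prod_{i\in\Gamma}\Zc^{a_i}$, where
$$
\Zc^{a}=\left\{\begin{pmatrix}Q&Q^+\\ Q^-&*\end{pmatrix}\in SL_2(\CC[u]) : Q\text{ is monic of degree }a,\ \deg Q^\pm<a\right\}.
$$
A point of $\Zc^a$ is determined by its first column or by its first row, and $\Zc^a$ is smooth and irreducible of dimension $2a$.

We use the following facts. In the notation of \cite{BFN2} we have $y=\mathsf u^{-1}$ and $h=-\hbar$, and the variables and masses are shifted by multiples of $h/2$.

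\begin{enumerate}
\item[(C1)] The algebra $\Ac_h$ embeds in $\mathcal D_h$, and this induces an embedding of the finitely generated commutative algebra $\Ac$ in $\CC(w,y)^W$, where $W=\prod_i\mathfrak S_{a_i}$. Moreover, $\Ac_h$ contains the coefficients of $Q_i(u)$ and the elements $\sum_sw_{i,s}^r\se_{i,s}$ and $\sum_s\sff_{i,s}w_{i,s}^r$ for $r\geqslant0$; see \cite[Sects. 5, 6]{BFN1} and \cite[App. A]{BFN2}.
\item[(C2)] The algebra $\Ac$ is spanned by elements $\mathsf m_\lambda(f)$, where $\lambda$ is dominant and $f\in\CC[w]^{W_\lambda}$, which are linear in $f$. The element $\mathsf m_\lambda(f)$ involves only those $y^\nu$ for which $\nu$ is conjugate to a dominant coweight $\leqslant\lambda$. Its coefficient at $y^\lambda$ is $f\eta_\lambda/\rho_\lambda$, where $\rho_\lambda$ is a product of roots independent of $\mathbf N$; see \cite[Sect. 6(i)]{BFN1}.
\item[(C3)] The algebra $\Ac^0$ associated with the zero representation is $\CC[\Zc]$, where $y_{i,s}=Q_i^+(w_{i,s})=-1/Q_i^-(w_{i,s})$. Its Poisson structure is symplectic; see \cite{BFM} and \cite[Thm. 3.1]{BFN2}.
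\item[(C4)] Both $\Ac$ and the algebra $\Ac^*$ associated with $\mathbf N^*$ are contained in $\Ac^0$, and $\Ac=\sigma(\Ac^*)$; see \cite[Sects. 5(iv), 6(viii)]{BFN1}.
\end{enumerate}

The next lemma is the gluing property of \cite{T,GW}. We include the argument because our masses are specialized.

\begin{lem}\label{glue}
We have $\Ac=\Ac^0\cap\sigma(\Ac^0)$.
\end{lem}

\begin{proof}
One inclusion is (C4). Take an element of the intersection, and let $\lambda$ be maximal among the dominant coweights for which $y^\lambda$ occurs in it. By (C2) for $\Ac^0$ and \eqref{sigma}, the coefficient of $y^\lambda$ equals $f/\rho_\lambda$ and also $f'\eta_\lambda/(\eta_{-\lambda}\rho_\lambda)$, for some $f,f'\in\CC[w]^{W_\lambda}$. Two elements of $\Xi$ are proportional only if they are equal, so $\eta_\lambda$ and $\eta_{-\lambda}$ are coprime. Hence $\eta_\lambda$ divides $f$. We subtract $\mathsf m_\lambda(f/\eta_\lambda)\in\Ac$ and conclude by induction on the dominance order.
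\end{proof}

\section{On certain varieties of matrix polynomials}\label{varieties}

We now define the variety $\Xc$ and show that it is smooth. Let $K$ be a commutative $\CC$-algebra.

\begin{defn}\label{config}
A \emph{configuration} over $K$ consists of an $N\times M$ matrix $L$ over $K[u]$, columns $p_j\in\Lambda^jK[u]^N$ for $k\leqslant j\leqslant N$ and rows $q_j\in\Lambda^jK[u]^M$ for $k\leqslant j\leqslant M$, with $p_N=e_{[N]}$ and $q_M=e_{[M]}$, such that the following conditions hold.
\begin{enumerate}
\item The matrix $\Lambda^jL$ is divisible by $\delta_j$ for $j<k$, and we have $\Lambda^kL=\delta_k\,p_k\otimes q_k$ and $\Lambda^{k+1}L=0$.
\item The $p_j$ satisfy the Pl\"ucker relations of a flag, and so do the $q_j$.
\item Set $\Pi_j=\Lambda^jL/\delta_j$ for $j<k$, and $\Pi_{j'}=p_j$, $\Pi_{j''}=q_j$ for $j\geqslant k$. Then the entries of each $\Pi_i$ generate the unit ideal of $K[u]$.
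\end{enumerate}
For $j<k$, let $p_j$ and $q_j$ be the first column and the first row of $\Pi_j$. The set $\Xc(K)$ consists of the configurations such that, for all $j\geqslant1$,
\begin{equation}\label{lead}
p_j=u^{a_{j'}}e_{[j]}+\text{lower terms},\qquad q_j=u^{a_{j''}}e_{[j]}+\text{lower terms}.
\end{equation}
\end{defn}

Thus, a configuration over $\CC$ is a matrix polynomial of rank $k$ with invariant factors $d_1,\ldots,d_k$, together with flags which extend its column space and its row space. The group $SL_N(K[u])\times SL_M(K[u])$ acts on configurations by
$$
g\,x\,g'=\big(gLg',\ (\Lambda^jg)\,p_j,\ q_j\,(\Lambda^jg')\big).
$$
Let $x_0$ be the configuration with $L=\diag(d_1,\ldots,d_k,0,\ldots)$ and $p_j=e_{[j]}$, $q_j=e_{[j]}$.

Denote the upper left entry of $\Pi_i$ by $Q_i$. Suppose that each $Q_i$ is monic of degree $a_i$. Then the Gauss decomposition over $K((u^{-1}))$ provides unique $F\in U^-$ and $E\in U^+$ such that, for all $j$,
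\begin{equation}\label{gauss}
p_j=Q_{j'}\,(\Lambda^jF)\,e_{[j]},\qquad q_j=Q_{j''}\,e_{[j]}\,(\Lambda^jE),\qquad L=F\diag(D_1,\ldots,D_k,0,\ldots)\,E.
\end{equation}
Here $D_j=d_j\overline Q_j/\overline Q_{j-1}=u^{m_j}+\ldots$. Condition \eqref{lead} says that $F$ and $E$ are congruent to $1$ modulo $u^{-1}$. In particular, it bounds the degree of $L$. Condition (3) is open because the $Q_i$ are monic. Hence $\Xc$ is a locally closed subscheme of an affine space.

Every element of $U^-(K((u^{-1})))$ is uniquely the product of an element of $U^-(K[u])$ and an element congruent to $1$ modulo $u^{-1}$, and similarly for $U^+$. Therefore, if the $Q_i$ are monic of degrees $a_i$, there are unique $n\in U^-(K[u])$ and $n'\in U^+(K[u])$ with $nxn'\in\Xc(K)$. We call $nxn'$ the \emph{normalization} of $x$.

\begin{lem}\label{artin}
Let $K$ be a local Artinian $\CC$-algebra with residue field $\CC$, and let $x$ be a configuration over $K$.
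\begin{enumerate}
\item We have $x=gx_0g'$ for some $g\in SL_N(K[u])$ and $g'\in SL_M(K[u])$.
\item Let $\mathcal I\subset K$ be an ideal with $\mathcal I^2=0$, and suppose that $x$ reduces to a point of $\Xc(K/\mathcal I)$. Then $bxb'\in\Xc(K)$ for some $b\in B^-(K[u])$ and $b'\in B^+(K[u])$ which are congruent to $1$ modulo $\mathcal I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\Sigma=\diag(d_1,\ldots,d_k,0,\ldots)$. After multiplying $L$ by invertible matrices over $\CC[u]$, we may assume that $L\equiv\Sigma$ modulo the maximal ideal. Then $L_{11}/d_1$ is a unit of $K[u]$, and we can clear the first row and column. The remaining block is divisible by $d_2$, by the condition on $\Lambda^2L$, so we can continue. After $k$ steps the remaining block vanishes because $\Lambda^{k+1}L=0$. Hence $L=g\Sigma g'$ with $g,g'$ invertible.

Comparing the two factorizations of $\Lambda^kL$, we find a unit $c$ such that $p_k=c\,(\Lambda^kg)e_{[k]}$ and $q_k=c^{-1}e_{[k]}(\Lambda^kg')$. We absorb $c$ into the first column of $g$ and $c^{-1}$ into the first row of $g'$. The last $N-k$ columns of $g$ do not affect $L$. The $p_j$ define a flag of direct summands whose successive quotients are free, so these columns can be chosen such that $p_j=(\Lambda^jg)e_{[j]}$ for all $j\geqslant k$. For $j=N$ this gives $\det g=1$. The rows of $g'$ are treated in the same way.

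(2) Division by a monic lift shows that $Q_i$ is the product of a monic polynomial of degree $a_i$ and some $c_i\in1+\mathcal I[u]$. Choose a diagonal $t\in SL_N(K[u])$ with $t_1\cdots t_j=c_{j'}^{-1}$ for $j<N$. Choose a diagonal $t'\in SL_M(K[u])$ with $t'_1\cdots t'_j$ equal to $1$ for $j<k$ and to $c_{j''}^{-1}$ for $k\leqslant j<M$. Then $txt'$ has monic $Q_i$, and we normalize it. By uniqueness, the normalizing matrices are congruent to $1$ modulo $\mathcal I$.
\end{proof}

For $c\in\CC$ and a configuration $x$ over $\CC$, let $x(c)=(\Pi_i(c))_{i\in\Gamma}$. By Lemma \ref{artin}, $x(c)$ belongs to the $SL_N\times SL_M$-orbit $O_c$ of $x_0(c)$.

\begin{pro}\label{smooth}
The scheme $\Xc$ is smooth. Let $c_1,\ldots,c_r\in\CC$ be distinct, and let $Y_l\subset O_{c_l}$ be closed $B^-\times B^+$-stable subsets. Then the set of $x\in\Xc$ with $x(c_l)\in Y_l$ for all $l$ has codimension at least $\sum_l\operatorname{codim}Y_l$ in every component of $\Xc$.
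\end{pro}

\begin{proof}
Let $K$ and $\mathcal I$ be as in Lemma \ref{artin}. Write a point of $\Xc(K/\mathcal I)$ as $gx_0g'$, lift $g$ and $g'$ to $K[u]$, and apply the second part of the lemma. This lifts the point to $\Xc(K)$, so $\Xc$ is smooth.

For the second assertion it suffices to show that the morphism
$$
\Xc\times(B^-\times B^+)^r\to\textstyle\prod_lO_{c_l},\qquad\big(x,(b_l,b_l')_l\big)\mapsto\big(b_l\,x(c_l)\,b_l'\big)_l
$$
is a submersion. By equivariance we may take $b_l=1$ and $b'_l=1$. By interpolation, every tangent vector to the target is obtained by evaluating $(1+\varepsilon\zeta)\,x\,(1+\varepsilon\zeta')$ at the points $c_l$, where $\varepsilon^2=0$ and $\zeta,\zeta'$ are traceless matrix polynomials. By Lemma \ref{artin}, this configuration equals $b^{-1}\tilde x\,b'^{-1}$ with $\tilde x\in\Xc(\CC[\varepsilon])$. The tangent vector given by $\tilde x$ and the elements $b(c_l)^{-1}$, $b'(c_l)^{-1}$ is the required preimage.
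\end{proof}

\section{Coulomb branches of star-shaped quivers}\label{coulomb}

Our aim here is to identify $\CC[\Xc]$ with $\Ac$. We show that, outside codimension two, $\Xc$ is the union of two copies of $\Zc$ glued by $\sigma$. From now on, configurations are taken over $\CC$. A $2\times2$ matrix $\gamma_j$, $\gamma_{j'}$ or $\gamma_{j''}$ is placed in rows and columns $j,j+1$ of the identity matrix.

\begin{lem}\label{peel}
Let $g\in SL_n(\CC[u])$ have monic leading principal minors of degrees $b_1,\ldots,b_{n-1}$. Suppose that, for each $j<n$, its upper left $(j+1)\times j$ block has rank $j$ at every point of $\CC$. Then there are unique $\gamma_j\in\Zc^{b_j}$ such that
$$
g\in U^-(\CC[u])\,\gamma_1\cdots\gamma_{n-1}\,U^+(\CC[u]).
$$
\end{lem}

\begin{proof}
We shall use that $\gamma_1$ normalizes the group of lower unitriangular matrices with zero $(2,1)$ entry. The polynomials $g_{11}$ and $g_{21}$ are coprime. Multiplying from the left by $U^-(\CC[u])$, we can therefore arrange that $\deg g_{21}<b_1$ and $g_{l1}=0$ for $l>2$. There is a unique $\gamma_1\in\Zc^{b_1}$ with the same first column as $g$. Multiplication from the right by $U^+(\CC[u])$ turns $\gamma_1^{-1}g$ into $1\oplus\tilde g$, and $\tilde g$ satisfies the hypotheses for $b_2,\ldots,b_{n-1}$. Existence follows by induction.

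Suppose that $\nu\,\gamma_1\cdots\gamma_{n-1}\,\nu'=\tilde\gamma_1\cdots\tilde\gamma_{n-1}$ with $\nu\in U^-(\CC[u])$ and $\nu'\in U^+(\CC[u])$. The first columns show that $\nu_{21}=0$ and $\gamma_1=\tilde\gamma_1$. After cancelling $\gamma_1$, the first column and row show that $\gamma_1^{-1}\nu\gamma_1$ and $\nu'$ lie in $1\oplus SL_{n-1}(\CC[u])$. Uniqueness follows by induction.
\end{proof}

Let $\Omega_c^+\subset O_c$ be the open subset defined by the following two conditions.
\begin{itemize}
\item For each $1\leqslant j<N$, some coordinate $p_j(S)$ with $S\subset[j+1]$ is nonzero.
\item For each $k\leqslant j<M$, some coordinate $q_j(S)$ with $S\supset[j-1]$ is nonzero.
\end{itemize}
Define $\Omega^-_c$ by exchanging the roles of $(p,N)$ and $(q,M)$. Both sets are $B^-\times B^+$-stable. Let $\Xc^\pm$ be the set of $x\in\Xc$ such that $x(c)\in\Omega_c^\pm$ for all $c$. It is open, since the $Q_i$ are monic and are among the listed coordinates.

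For matrices $\gamma_i\in SL_2(\CC[u])$, $i\in\Gamma$, consider the configurations
\begin{align}
&\gamma_{1'}\cdots\gamma_{(N-1)'}\ x_0\ \gamma_{k''}\cdots\gamma_{(M-1)''},\label{plus}\\
&\gamma_{(N-1)'}\cdots\gamma_{k'}\ x_0\ \gamma_{(M-1)''}\cdots\gamma_{1''}.\label{minus}
\end{align}
The first $j$ columns of a product $\gamma_1\gamma_2\cdots$ lie in the span of $e_1,\ldots,e_{j+1}$. Hence the value of \eqref{plus} at any $c$ lies in $\Omega_c^+$. By transposition, the value of \eqref{minus} lies in $\Omega^-_c$. In both cases $Q_i$ is the upper left entry of $\gamma_i$. Thus, normalizing \eqref{plus} and \eqref{minus}, we obtain morphisms $\phi^\pm\colon\Zc\to\Xc^\pm$.

We also need the following identities, in which $i<j$ and $f\in\CC[u]$:
\begin{equation}\label{move}
(1+fe_{ij})\,x_0=x_0\,\big(1+f\tfrac{d_j}{d_i}e_{ij}\big),\qquad x_0\,(1+fe_{ji})=\big(1+f\tfrac{d_j}{d_i}e_{ji}\big)\,x_0\qquad\text{if }j\leqslant k.
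\end{equation}
If $j>k$, then both left-hand sides equal $x_0$.

\begin{pro}\label{charts}
The morphisms $\phi^\pm\colon\Zc\to\Xc^\pm$ are isomorphisms. If $\phi^+$ is used to identify $\CC[\Xc^+]$ with $\Ac^0$, then $\CC[\Xc^-]=\sigma(\Ac^0)$. Moreover, the matrices in \eqref{gauss} satisfy
\begin{equation}\label{subdiag}
E_{j,j+1}=\sum_s\frac{\se_{j'',s}}{u-w_{j'',s}},\qquad F_{j+1,j}=\sum_s\frac{\sff_{j',s}}{u-w_{j',s}}\qquad\text{at }h=0.
\end{equation}
\end{pro}

\begin{proof}
(1) We prove that $\phi^+$ is surjective. Let $x\in\Xc^+$. The multivectors $p_1,\ldots,p_N$ vanish nowhere and define a complete flag. Hence there is $g\in SL_N(\CC[u])$ with $p_j=(\Lambda^jg)e_{[j]}$ for all $j$, and it is unique up to right multiplication by $U^+(\CC[u])$. By Lemma \ref{peel} we may take $g=n\,\gamma_{1'}\cdots\gamma_{(N-1)'}$ with $n\in U^-(\CC[u])$.

The last $N-k$ rows of $g^{-1}L$ vanish, and its first $k-1$ columns form an upper triangular matrix with diagonal $d_1,\ldots,d_{k-1}$. Its first row is divisible by $d_1$, so it can be cleared by $U^+(\CC[u])$. The second row is then divisible by $d_2$, and so on. In this way we find $n'\in U^+(\CC[u])$ such that the first $k-1$ rows of $g^{-1}Ln'$ are $d_1e_1,\ldots,d_{k-1}e_{k-1}$. Therefore
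$$
g^{-1}x\,n'=x_0\,(1_{k-1}\oplus g'')\qquad\text{for some }g''\in SL_{M-k+1}(\CC[u]).
$$
The second condition in the definition of $\Omega_c^+$ says that Lemma \ref{peel} applies to $g''$. The resulting lower unitriangular factor fixes $x_0$, so $x$ is the normalization of \eqref{plus}.

(2) We prove that $\phi^+$ is injective. The $p_j$ determine the double coset of $\gamma_{1'}\cdots\gamma_{(N-1)'}$ which appears in Lemma \ref{peel}. The coordinates $q_j(S)$ with $j\geqslant k$ and $S\supset[k-1]$ determine the analogous double coset of $\gamma_{k''}\cdots\gamma_{(M-1)''}$ in $SL_{M-k+1}(\CC[u])$. By the lemma, they determine all $\gamma_i$. A bijective morphism from an irreducible variety to a smooth one is an isomorphism. The case of $\phi^-$ follows by transposition.

(3) Let $S=[j-1]\cup\{j+1\}$. For the configuration \eqref{plus} we have
$$
p_j(S)=Q^-_{j'}\,Q^{\rm in}_{j'},\qquad q_j(S)=Q^+_{j''}\,Q^{\rm out}_{j''}.
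$$
Indeed, the minors of $\gamma_1\gamma_2\cdots$ with row and column sets $(S,[j])$ and $([j],S)$ are $Q_j^-Q_{j-1}$ and $Q_j^+Q_{j+1}$. For $j<k$ the second minor is multiplied by $d_{j+1}/d_j=Z_j$. For $j=k-1$ it is also multiplied by the $(k,k)$ entry $Q_{k''}$ of the right-hand factor in \eqref{plus}.

We have $F_{j+1,j}=p_j(S)/Q_{j'}$ and $E_{j,j+1}=q_j(S)/Q_{j''}$, and normalization removes the polynomial parts of these functions. Together with (C3), this gives \eqref{subdiag}. For \eqref{minus}, the same formulae hold with $Q^{\rm in}$ and $Q^{\rm out}$ exchanged. Comparing the residues, we see that the coordinates $y_{i,s}$ of the second chart are equal to the functions $\sigma(y_{i,s})$ of the first one.
\end{proof}

Call $c\in\CC$ \emph{special} if it is a root of some $Z_j$.

\begin{lem}\label{codim}
The complements of $\Omega^+_c$, $\Omega_c^-$ and $\Omega_c^+\cup\Omega^-_c$ in $O_c$ have codimensions at least $1$, $1$ and $2$. If $c$ is not special, they have codimensions at least $2$, $2$ and $3$.
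\end{lem}

\begin{proof}
Let $o=x_0(c)$ and $\Theta=\{j<k:Z_j(c)\neq0\}$. Let $G_\Theta$ be the group generated by the copies of $SL_2$ in positions $j\in\Theta$, regarded as a subgroup of both $SL_N$ and $SL_M$. Let $\mathcal R^+\subset SL_N$ and $\mathcal R^-\subset SL_M$ be the unipotent radicals of the corresponding upper and lower parabolic subgroups. By \eqref{move}, the groups $\mathcal R^\pm$ fix $o$. Moreover, the elements of $G_\Theta$ can be moved from one side of $o$ to the other, at the cost of conjugation by a diagonal matrix.

We identify permutations with representatives in the special linear group. The group $SL_M$ is the union of the sets $\mathcal R^-G_\Theta\,\omega'B^+$, where $\omega'$ runs over the permutations of minimal length in their cosets $\langle s_j:j\in\Theta\rangle\,\omega'$. Such a set has codimension $\ell(\omega')$. If $g'$ belongs to it, then $o\,g'\in\gamma\,o\,\omega'B^+$ for some $\gamma\in G_\Theta$. For fixed $g'$, the condition $g\gamma\in B^-\omega\,U^+$ on $g\in SL_N$ has codimension $\ell(\omega)$. Finally, we have $U^+o=o\,(U^+\cap G_\Theta)$, and $(U^+\cap G_\Theta)\,\omega'\subset\omega'U^+$ by minimality. Thus $g\,o\,g'\in B^-\omega\,o\,\omega'B^+$. It follows that, for every $r$, the sets
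$$
B^-\,\omega\,o\,\omega'\,B^+\qquad\text{with}\qquad\ell(\omega)+\ell(\omega')\leqslant r
$$
cover $O_c$ outside a subset of codimension greater than $r$.

By \eqref{plus} and \eqref{minus} we have $o\in\Omega_c^+\cap\Omega_c^-$, $s_j\,o\in\Omega_c^+$ and $o\,s_j\in\Omega_c^-$. This proves the first assertion. If $c$ is not special, then all $s_j$ with $j<k$ can be moved across $o$, so $s_j\,o$ and $o\,s_j$ lie in both sets. After such moves, $s_is_j\,o$ and $o\,s_is_j$ are values of \eqref{plus} if $i<j$ and of \eqref{minus} if $i>j$. The point $s_i\,o\,s_j$ is a value of \eqref{plus} if $j\geqslant k$, and it reduces to the previous cases if $j<k$. This proves the second assertion.
\end{proof}

The quiver $\Gamma$ in the following theorem is an arbitrary star-shaped quiver with three legs. The dimension vector is arbitrary, and so are the framing and the masses at the vertices $1,\ldots,k-1$.

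\begin{thm}\label{thmA}
The variety $\Xc$ is smooth and irreducible of dimension $2\sum_ia_i$, and $\CC[\Xc]=\Ac$. The resulting morphism $\Xc\to\Mc$ is an open embedding whose complement has codimension at least two. The Poisson structure of $\Mc$ is symplectic on $\Xc$.
\end{thm}

\begin{proof}
We combine Proposition \ref{smooth} and Lemma \ref{codim}. There are finitely many special points, and letting a non-special point vary lowers a codimension by at most one. Hence the complement of $\Xc^+$ has codimension at least one in every component. By Proposition \ref{charts}, $\Xc$ is irreducible and has the stated dimension.

If $x\notin\Xc^+\cup\Xc^-$, then $x(c_+)\notin\Omega_{c_+}^+$ and $x(c_-)\notin\Omega^-_{c_-}$ for some $c_\pm$. If $c_+\neq c_-$, then each of the two points contributes at least $1$ to the codimension when it is special, and at least $2-1$ when it is not. If $c_+=c_-$, then the codimension is at least $2$ in the special case and at least $3-1$ otherwise. So the complement of $\Xc^+\cup\Xc^-$ has codimension at least two. By Proposition \ref{charts} and Lemma \ref{glue},
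$$
\CC[\Xc]=\CC[\Xc^+]\cap\CC[\Xc^-]=\Ac^0\cap\sigma(\Ac^0)=\Ac.
$$

Since $\Xc$ is quasi-affine, it is open in $\operatorname{Spec}\CC[\Xc]=\Mc$, and $\Mc$ is normal. Removing a divisor from a normal affine variety enlarges its ring of functions, so the complement of $\Xc$ contains no divisor. Finally, the Poisson structure is nondegenerate on $\Xc^\pm$ by (C3), since $\sigma$ preserves it. Its degeneracy locus in $\Xc$ is a divisor or empty, hence it is empty.
\end{proof}

\section{Singular solutions of the $RLL$-relation}\label{quantum}

We turn to the quantization of the matrix $L$. Throughout this section we assume that
\begin{equation}\label{anti}
m_1\geqslant m_2\geqslant\ldots\geqslant m_k.
\end{equation}
By \eqref{mj}, this means that $\deg Q_j^{\rm in}+\deg Q_j^{\rm out}\leqslant2a_j$ for $j<k$. Nothing is required at the other vertices.

Let $n=\max(N,M)$ and set $m_j=m_k$ for $k<j\leqslant n$. For the moment, let $h$ be a nonzero complex number. Consider the $\CC[t]$-algebra $\Yg^t$ generated by the coefficients of the series
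$$
D_i(u)=u^{m_i}+\sum_{r>-m_i}D_i^{(r)}u^{-r},\qquad E_j(u)=\sum_{r\geqslant1}E_j^{(r)}u^{-r},\qquad F_j(u)=\sum_{r\geqslant1}F_j^{(r)}u^{-r},
$$
where $i\in[n]$ and $j\in[n-1]$. Write $H_j(u)=D_j(u)^{-1}D_{j+1}(u)=\sum_rH_j^{(r)}u^{-r}$. Let $t_j=1$ for $j<k$ and $t_j=t$ for $j\geqslant k$. The defining relations are
\begin{gather}
[D_i(u),D_j(v)]=0,\qquad[E_i^{(r)},F_j^{(s)}]=-h\,t_j\,\delta_{ij}\,H_j^{(r+s-1)},\label{Y1}\\
(u-v)[D_i(u),E_j(v)]=h(\delta_{ij}-\delta_{i,j+1})\,D_i(u)\big(E_j(v)-E_j(u)\big),\label{Y2}\\
[E_j^{(r+1)},E_j^{(s)}]-[E_j^{(r)},E_j^{(s+1)}]=-h\big(E_j^{(r)}E_j^{(s)}+E_j^{(s)}E_j^{(r)}\big),\label{Y3}\\
[E_j^{(r+1)},E_{j+1}^{(s)}]-[E_j^{(r)},E_{j+1}^{(s+1)}]=h\,E_j^{(r)}E_{j+1}^{(s)},\label{Y4}\\
[E_i^{(r)},E_j^{(s)}]=0\quad\text{if }|i-j|>1,\label{Y5}\\
[E_i^{(r)},[E_i^{(r')},E_j^{(s)}]]+[E_i^{(r')},[E_i^{(r)},E_j^{(s)}]]=0\quad\text{if }|i-j|=1,\label{Y6}
\end{gather}
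together with the relations obtained from \eqref{Y2}--\eqref{Y6} by replacing $E$ with $F$ and reversing all products. Define unitriangular matrices $E(u)$ and $F(u)$ by $E_{j,j+1}=E_j$, $F_{j+1,j}=F_j$ and
\begin{equation}\label{higher}
E_{j,l+1}(u)=h^{-1}[E_{jl}(u),E_l^{(1)}],\qquad F_{l+1,j}(u)=h^{-1}[F_l^{(1)},F_{lj}(u)]\qquad\text{for }j<l.
\end{equation}

At $t=1$ we obtain the antidominantly shifted Yangian $\Yg$ of $\mathfrak{gl}_n$. The version in \cite{FPT} has $h=-1$, and ours is obtained from it by rescaling the generators. We use two known results on $\Yg$.

\begin{enumerate}
\item[(Y1)] The matrix $T(u)=F(u)\diag(D_1(u),\ldots,D_n(u))\,E(u)$ over $\Yg$ satisfies \eqref{rllentries}; see \cite[Sect. 2.3]{FPT}.
\item[(Y2)] Let $\Yg_+$ be the algebra defined by \eqref{Y3}--\eqref{Y6}, let $\Yg_-$ be its counterpart for the $F_j^{(r)}$, and let $\Yg_D$ be the polynomial algebra in the $D_i^{(r)}$. Then the multiplication map $\Yg_-\otimes\Yg_D\otimes\Yg_+\to\Yg$ is bijective; see \cite[Cor. 3.15]{FKPRW}, \cite[Sect. 2]{HZ} and \cite[Sect. 2.1]{FPT}.
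\end{enumerate}

\begin{lem}\label{degenerate}
The matrix $F(u)\diag(D_1(u),\ldots,D_k(u),0,\ldots,0)\,E(u)$ satisfies \eqref{rllentries} over $\Yg^t/t\Yg^t$.
\end{lem}

\begin{proof}
The assignment $F_j(u)\mapsto t_jF_j(u)$, with the other generators fixed, defines a homomorphism $\iota\colon\Yg^t\to\Yg[t]$. The relations allow us to order every monomial, so the first map in
$$
(\Yg_-\otimes\Yg_D\otimes\Yg_+)[t]\longrightarrow\Yg^t\stackrel{\iota}{\longrightarrow}\Yg[t]
$$
is surjective. The composition multiplies each weight component of $\Yg_-$ by a power of $t$, so it is injective by (Y2). Hence $\iota$ is injective.

Let $\tau=\diag(1,\ldots,1,t,t^2,\ldots,t^{n-k})$. By \eqref{higher} we have $\iota(F(u))\,\tau=\tau F(u)$. Therefore $\iota$ maps
$$
F(u)\,\tau\diag(D_1(u),\ldots,D_n(u))\,E(u)
$$
to $\tau\,T(u)$, which satisfies \eqref{rllentries} by (Y1). So the displayed matrix satisfies \eqref{rllentries} over $\Yg^t$, and it remains to set $t=0$.
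\end{proof}

At $t=0$, the generators $E_j^{(r)}$ and $F_j^{(s)}$ with $j\geqslant k$ commute. They can therefore be attached to different vertices, and this is how the chain branches. Let $h$ be a variable again. For $1\leqslant j<l$ and variables $x_j,\ldots,x_{l-1}$, put
$$
\kappa(u;x_j,\ldots,x_{l-1})=\frac1{(u-x_j)(x_j-x_{j+1})\cdots(x_{l-2}-x_{l-1})}.
$$
Define unitriangular matrices $E(u)$ of size $M$ and $F(u)$ of size $N$ over $\mathcal D_h[[u^{-1}]]$, and series $D_j(u)$, by
\begin{align}
E_{jl}(u)&=\sum_{s_j,\ldots,s_{l-1}}\kappa(u;w_{j'',s_j},\ldots,w_{(l-1)'',s_{l-1}})\ \se_{j'',s_j}\cdots\se_{(l-1)'',s_{l-1}},\label{Ejl}\\
F_{lj}(u)&=\sum_{s_j,\ldots,s_{l-1}}\sff_{(l-1)',s_{l-1}}\cdots\sff_{j',s_j}\ \kappa(u;w_{j',s_j},\ldots,w_{(l-1)',s_{l-1}}),\label{Flj}\\
D_j(u)&=d_j(u)\,\overline Q_j(u)/\overline Q_{j-1}(u+h).\label{Dj}
\end{align}

\begin{thm}\label{thmB}
Under the assumption \eqref{anti}, the $N\times M$ matrix
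$$
\mathcal L(u)=F(u)\diag\big(D_1(u),\ldots,D_k(u),0,\ldots\big)\,E(u)
$$
is a polynomial in $u$ with coefficients in $\Ac_h$, and it satisfies the $RLL$-relation \eqref{rllentries}. Modulo $h$, it is the matrix $L$ of Definition \ref{config}, regarded as a matrix over $\CC[\Xc][u]=\Ac[u]$.
\end{thm}

\begin{proof}
(1) We first show that $\mathcal L(u)$ has coefficients in $\Ac_h$. For an arrow $i\to l$, formulae \eqref{ef} give
\begin{equation}\label{adj}
[\se_{i,s},\se_{l,r}]=\frac h{w_{i,s}-w_{l,r}}\,\se_{i,s}\se_{l,r},\qquad[\sff_{l,r},\sff_{i,s}]=\sff_{l,r}\sff_{i,s}\,\frac h{w_{i,s}-w_{l,r}}.
\end{equation}
The operators attached to distinct nonadjacent vertices commute. It follows that \eqref{Ejl} and \eqref{Flj} satisfy the recursion \eqref{higher}. By (C1), the coefficients of $D_j$, $E_j=E_{j,j+1}$ and $F_j=F_{j+1,j}$ belong to $\Ac_h$. Commutators in $\Ac_h$ are divisible by $h$, so the same holds for all $E_{jl}$ and $F_{lj}$.

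(2) It suffices to prove \eqref{rllentries} for every nonzero value of $h$. Set $E_j=0$ for $j\geqslant M$ and $F_j=0$ for $j\geqslant N$. For $j>k$, define $D_j(u)$ by \eqref{Dj}, where $d_j$ is the integer power of $u$ which makes the leading term equal to $u^{m_k}$. We claim that these series satisfy the relations of $\Yg^t$ with $t=0$.

The variable $w=w_{j'',s}$ enters $D_j(u)$ through the factor $u-w$ and $D_{j+1}(u)$ through the factor $(u+h-w)^{-1}$. It does not enter the other $D_i(u)$. Hence
$$
[D_i(u),\se_{j'',s}]=h(\delta_{ij}-\delta_{i,j+1})\,D_i(u)\,(u-w)^{-1}\se_{j'',s},
$$
which gives \eqref{Y2}. The relation for $F_j$ is checked in the same way. Relations \eqref{Y3}--\eqref{Y6} involve only the chain $1''\to\cdots\to(M-1)''$, for which the $w_{k',s}$ are central and act as additional masses at the vertex $k-1$. Thus they are the usual relations of the difference operators of type $A$; see \cite{GKLO} and \cite[Thm. B.15]{BFN2}. The same applies to the $F_j$ and the other chain.

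It remains to check the second relation in \eqref{Y1}. By \eqref{ef}, we have $[\se_{i,s},\sff_{l,r}]=0$ unless $(i,s)=(l,r)$. This covers all cases except $[E_j^{(r)},F_j^{(s)}]$ with $j<k$, because $j'\neq j''$ for $j\geqslant k$. For $j<k$ we have
$$
H_j(u)=\frac{Q_j^{\rm out}(u)\,Q_j^{\rm in}(u+h)}{Q_j(u)\,Q_j(u+h)},
$$
and \eqref{ef} gives
$$
\se_{j,s}\sff_{j,s}=-h\Res_{u=w_{j,s}}H_j(u),\qquad\sff_{j,s}\se_{j,s}=h\Res_{u=w_{j,s}-h}H_j(u).
$$
Therefore $[E_j^{(r)},F_j^{(s)}]$ is $-h$ times the sum of the finite residues of $u^{r+s-2}H_j(u)$. This sum is $H_j^{(r+s-1)}$, so the claim holds. Lemma \ref{degenerate} now implies \eqref{rllentries}.

(3) Next, we prove polynomiality. The entry $\mathcal L_{11}=d_1\overline Q_1$ is a monic polynomial. Relation \eqref{rllentries} contains the identity
$$
(u-v)[\mathcal L_{11}(u),\mathcal L_{1j}(v)]=h\big(\mathcal L_{11}(u)\mathcal L_{1j}(v)-\mathcal L_{11}(v)\mathcal L_{1j}(u)\big).
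$$
The only term here which may contain negative powers of $u$ is the last one, so $\mathcal L_{1j}$ is a polynomial. The same argument, applied to $[\mathcal L_{11}(u),\mathcal L_{i1}(v)]$ and then to $[\mathcal L_{1j}(u),\mathcal L_{i1}(v)]$, shows that $\mathcal L_{i1}$ and $\mathcal L_{ij}$ are polynomials.

(4) Finally, we compare \eqref{Ejl}--\eqref{Dj} at $h=0$ with \eqref{gauss}. We may work on the dense subset of $\Xc$ where all $w_{i,s}$ are distinct. Let $\varrho_j$ be the $j$-th row of the matrix $E$ in \eqref{gauss}. Its entries are coordinates of $q_j/Q_{j''}$, so its poles are simple and lie at the points $w_{j'',s}$. The product $\varrho_1\wedge\ldots\wedge\varrho_{j+1}=q_{j+1}/Q_{(j+1)''}$ is regular at these points, and so are the rows other than $\varrho_j$. The first $j$ entries of the residue of $\varrho_j$ vanish. Hence this residue is proportional to $\varrho_{j+1}(w_{j'',s})$, and the coefficient is $\se_{j'',s}$ by \eqref{subdiag}. As $E(\infty)=1$, we get
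$$
E_{jl}(u)=\sum_s\frac{\se_{j'',s}}{u-w_{j'',s}}\,E_{j+1,l}(w_{j'',s})\qquad\text{for }l>j.
$$
Iterating this identity, we obtain \eqref{Ejl} at $h=0$. The matrix $F$ is treated by transposition, and the diagonal factors agree by definition.
\end{proof}

For a constant $M\times N$ matrix $C$, the product $C\mathcal L(u)$ is a square solution of \eqref{rll}. It defines a homomorphism from the algebra of \cite{KR}, so \cite[Prop. 3.15]{KR} yields Bethe subalgebras of $\Ac_h$.

\begin{kor}
Let $A_{(r)}$ be the anti-symmetrizer on $(\CC^M)^{\otimes r}$. The coefficients of the polynomials
$$
\operatorname{tr}\,A_{(r)}\,(C\mathcal L)_1(u)\,(C\mathcal L)_2(u-h)\cdots(C\mathcal L)_r(u-(r-1)h),\qquad r\geqslant1,
$$
generate a commutative subalgebra of $\Ac_h$.
\end{kor}

\begin{rem}\label{framing}
The quantized Coulomb branch of $\Gamma$ with additional framing polynomials $Z_i$ on the two right-hand legs also carries a polynomial solution of \eqref{rllentries}. Indeed, apply to $\mathcal L(u)$ the substitution $y_{i,s}\mapsto Z_i(w_{i,s})\,y_{i,s}$ for the vertices $i=j''$ with $j\geqslant k$. It preserves the commutation relations of $\mathcal D_h$, fixes all $\sff_{j',s}$ and takes all $\se_{j'',s}$ to the operators \eqref{ef} for the new framing.
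\end{rem}

\section{Symplectic leaves of the Sklyanin bracket}\label{leaves}

We are now able to classify the leaves of \eqref{skl}. The zero matrix is a leaf. Let $L$ be an $N\times M$ matrix polynomial of rank $k\geqslant1$, and let $V\subset\Oc_{\mathbb P^1}^N$ be the subbundle which is generically spanned by its columns. Then
$$
\Oc^N/V\cong\Oc(\epsilon'_{k+1})\oplus\ldots\oplus\Oc(\epsilon'_N)\qquad\text{with}\qquad\epsilon'_{k+1}\geqslant\ldots\geqslant\epsilon'_N\geqslant0.
$$
The numbers $\epsilon'_j$ are the \emph{left minimal indices} of $L$, that is, the degrees of a minimal polynomial basis of its left kernel; see \cite{Fo}. The fibre at $\infty$ of the Harder--Narasimhan filtration of $\Oc^N/V$ defines a partial flag in $\CC^N$ which starts with $V|_\infty$. We call it the \emph{left flag} of $L$. The right minimal indices $\epsilon''_{k+1}\geqslant\ldots\geqslant\epsilon''_M$ and the right flag are defined by transposition. Finally, we write the degree of $\Lambda^jL$ as $m_1+\ldots+m_j$ for $j\in[k]$.

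\begin{thm}\label{thmC}
Two matrix polynomials lie in the same symplectic leaf of the Sklyanin bracket if and only if they have the same
\begin{enumerate}
\item rank $k$ and invariant factors $d_1,\ldots,d_k$;
\item left and right minimal indices;
\item leading terms of $L,\Lambda^2L,\ldots,\Lambda^kL$ at $u=\infty$;
\item left and right flags.
\end{enumerate}
The leaf is a locally closed subvariety, and it is isomorphic as a symplectic variety to the open subset $\Xc$ of the Coulomb branch of $\Gamma$ with $Z_j=d_{j+1}/d_j$ and
\begin{equation}\label{dimvec}
a_j=\sum_{l\leqslant j}(m_l-\deg d_l)\quad(j<k),\qquad a_{j'}=\sum_{l>j}\epsilon'_l,\qquad a_{j''}=\sum_{l>j}\epsilon''_l\quad(j\geqslant k).
\end{equation}
Its ring of regular functions is $\Ac$. For suitable $A\in GL_N$ and $B\in GL_M$, the solution $A\mathcal L(u)B$ of the $RLL$-relation over $\Ac_h$ quantizes its embedding into the space of matrix polynomials.
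\end{thm}

\begin{proof}
Call the set of matrices with given data (1)--(4) a \emph{class}. The group $GL_N\times GL_M$ preserves the bracket and permutes the classes.

(1) We first put a class in standard position. The Smith form over $\CC[[u^{-1}]]$ gives $L=\alpha\,u^{\mathbf m}\beta$. Here $\alpha$ and $\beta$ are invertible over $\CC[[u^{-1}]]$, and $u^{\mathbf m}=\diag(u^{m_1},\ldots,u^{m_k},0,\ldots)$ with $m_1\geqslant\ldots\geqslant m_k$. After multiplying $L$ by constant matrices we have $\alpha(\infty)=1$ and $\beta(\infty)=1$. Then $\Lambda^jL$ and $\Lambda^ju^{\mathbf m}$ have the same leading term for every $j$. The subgroup $GL_{N-k}\times GL_{M-k}$ preserves this property. Using it, we arrange that the left and right flags consist of standard subspaces $\CC^j$. Let $S$ be the class of the resulting matrix.

(2) Let $\Xc$ be defined by \eqref{dimvec}. We show that $\psi\colon x\mapsto L$ is a bijection from $\Xc$ onto $S$. Write $\Lambda^kL=\delta_k\,p_k\otimes q_k$. The factors vanish nowhere and have degrees $-\deg V=a_{k'}$ and $a_{k''}$. Hence the numbers $m_j$ agree with \eqref{mj}, and \eqref{anti} holds.

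Consider the flags of subbundles
\begin{equation}\label{flag}
V=V_k\subset\ldots\subset V_N=\Oc^N\qquad\text{with}\qquad V_j/V_{j-1}\cong\Oc(\epsilon'_j)\quad\text{and}\quad V_j|_\infty=\CC^j .
\end{equation}
They correspond bijectively to the sequences $p_k,\ldots,p_N$ which satisfy Definition \ref{config}, since $\deg V_j=-a_{j'}$. The $\epsilon'_j$ are weakly decreasing, so the induced filtration of $\Oc^N/V$ splits and refines the Harder--Narasimhan filtration. Therefore, if $x\in\Xc$, then $L$ has the prescribed minimal indices and flags. It also has the prescribed leading terms, by \eqref{gauss}. Thus $\psi(\Xc)\subset S$.

Conversely, let $L\in S$. The leading terms give \eqref{lead} for $j\leqslant k$. Each Harder--Narasimhan quotient has the form $\Oc(\epsilon)\otimes\CC^r$, and its subbundles of slope $\epsilon$ correspond bijectively to the subspaces of its fibre at $\infty$. So there is exactly one flag \eqref{flag}. The same holds for the rows, so $L$ has exactly one preimage.

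(3) Next, we show that $\psi$ is an immersion. Take a tangent vector with $\dot L=0$. Then $\dot p_k\otimes q_k+p_k\otimes\dot q_k=0$, so $\dot p_k$ is a polynomial multiple of $p_k$. It has smaller degree by \eqref{lead}, hence $\dot p_k=0$. The induced deformation of the flag \eqref{flag} is a section of $\bigoplus_{k<i<j}\Oc(\epsilon'_j-\epsilon'_i)$ which vanishes at $\infty$. All summands have nonpositive degree, so this section is zero. Thus every $\dot p_j$ is a multiple of $p_j$, and it vanishes for the same reason as before. The same holds for the $\dot q_j$.

(4) By Theorem \ref{thmB}, $\psi$ is a Poisson map. By Theorem \ref{thmA}, $\Xc$ is connected and symplectic. Since $\psi$ is an immersion, the Hamiltonian vector fields of the coefficients of $L$ span the tangent spaces of $\Xc$. Hence $S$ is an open subset of a leaf. The classes form a partition and the leaves are connected, so the classes are the leaves.

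The ideal of the closure $\overline S$ is the kernel of $\psi^*$, so it is a Poisson ideal. Hamiltonian flows therefore preserve the smooth locus of $\overline S$. The leaf $S$ meets this locus, hence is contained in it. So $\psi$ is an injective \'etale morphism to the smooth locus of $\overline S$, that is, an open embedding. The remaining assertions follow from Theorems \ref{thmA} and \ref{thmB}.
\end{proof}

Step (2) of the proof also shows which Coulomb branches occur. They are those for which \eqref{anti} holds and the sequences $a_{(j-1)'}-a_{j'}$, $k<j\leqslant N$, and $a_{(j-1)''}-a_{j''}$, $k<j\leqslant M$, are weakly decreasing. For $k=N=M$ the data (2) and (4) are trivial, and one recovers the picture of type $A$ from \cite{Sh,FPT,MW}.

\begin{rem}
In general $\Xc\neq\Mc$. Take $N=M=3$, $k=2$, $d_1=d_2=1$ and all $a_i=1$. Then $\Gamma$ is of type $A_3$, and the leaf consists of the pencils
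$$
\begin{pmatrix}u+X&\beta\\ \alpha&0\end{pmatrix}\qquad\text{with}\qquad\alpha\beta=\alpha X\beta=0,\quad\alpha\neq0,\quad\beta\neq0,
$$
where $X$ is a $2\times2$ matrix. It is a vector bundle of rank three over $(\CC^2\setminus\{0\})\times\CC^\times$, so it is not affine.
\end{rem}

\section{Exceptional types}\label{exceptional}

We conclude by specializing the results to the graphs of type $E$. The graph $\Gamma$ is $D_{k+1}$ for $N=M=k+1$. It is $E_6$, $E_7$ or $E_8$ for $k=3$, $N=5$ and $M=5$, $6$ or $7$. In finite type and without framing, $\Mc$ is the space of based maps of degree $(a_i)$ from $\mathbb P^1$ to the corresponding flag variety \cite[Thm. 3.1]{BFN2}, which is the moduli space of framed monopoles \cite{J}. Thus, Theorem \ref{thmA} describes the monopoles of these groups, of any charge and outside codimension two, by matrix polynomials of rank $3$ and size at most $5\times7$.

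In affine type, let the dimension vector be $r\geqslant1$ times the minimal imaginary root. Choosing the left-hand leg in all possible ways, we obtain from \eqref{dimvec} the following table.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type&size&rank $k$&degree&left indices&right indices\\ \hline
$E_6^{(1)}$&$6\times6$&$4$&$r$&$r,r$&$r,r$\\
$E_7^{(1)}$&$6\times8$&$5$&$r$&$2r$&$r,r,r$\\
$E_7^{(1)}$&$6\times6$&$3$&$2r$&$r,r,r$&$r,r,r$\\
$E_8^{(1)}$&$9\times8$&$7$&$r$&$2r,2r$&$3r$\\
$E_8^{(1)}$&$5\times9$&$4$&$2r$&$3r$&$r,r,r,r,r$\\
$E_8^{(1)}$&$5\times8$&$3$&$3r$&$2r,2r$&$r,r,r,r,r$
\end{tabular}
\end{center}

\begin{kor}
For each row of the table, consider the matrix polynomials of the given size, degree and minimal indices which have leading coefficient $\diag(1^k,0,\ldots)$ and rank $k$ at every point of $\CC$. They form a symplectic leaf of dimension $24r$, $36r$ or $60r$, for $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$ respectively. Its ring of regular functions is the unframed Coulomb branch algebra of the given type. In particular, the leaves of the same type are isomorphic outside codimension two.
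\end{kor}

\begin{proof}
The leading coefficient determines the leading terms of all $\Lambda^jL$. It also determines both flags, because the minimal indices on each side are equal. Moreover, all $d_j$ equal $1$. The assertions now follow from Theorems \ref{thmA} and \ref{thmC}, since the Coulomb branch does not depend on the orientation of the quiver \cite[Sect. 6(viii)]{BFN1}.
\end{proof}

\begin{rem}
Adding a one-dimensional framing at the affine vertex gives the Coulomb branch which serves as a model for $r$ instantons on $\mathbb R^4$; cf. \cite{BFN2}. For $E_8^{(1)}$, Theorem \ref{thmA} presents it as the affine closure of a variety of $9\times8$ matrix polynomials of rank $7$ with invariant factors $1,u,\ldots,u$. Condition \eqref{anti} fails for this choice of the left-hand leg, but it holds for the other two. Hence, by Remark \ref{framing}, the quantized Coulomb branch carries polynomial solutions of \eqref{rllentries} of sizes $5\times8$ and $5\times9$.
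\end{rem}

\begin{thebibliography}{FKPRW}

\bibitem[BK]{BK} L. Bagnoli, S. Ko\v{z}i\'{c}, \emph{Yangian deformations of $\mathcal S$-commutative quantum vertex algebras and Bethe subalgebras}, arXiv preprint, 2023.

\bibitem[BFM]{BFM} R. Bezrukavnikov, M. Finkelberg, I. Mirkovi\'{c}, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[BFN1]{BFN1} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN2]{BFN2} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, with appendices by the authors and J. Kamnitzer, R. Kodera, B. Webster, A. Weekes, Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

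\bibitem[DG]{DG} T. Dimofte, N. Garner, \emph{Coulomb branches of star-shaped quivers}, arXiv:1808.05226.

\bibitem[FRT]{FRT} L. D. Faddeev, N. Yu. Reshetikhin, L. A. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

\bibitem[FKPRW]{FKPRW} M. Finkelberg, J. Kamnitzer, K. Pham, L. Rybnikov, A. Weekes, \emph{Comultiplication for shifted Yangians and quantum open Toda lattice}, Adv. Math. \textbf{327} (2018), 349--389.

\bibitem[Fo]{Fo} G. D. Forney, \emph{Minimal bases of rational vector spaces, with applications to multivariable linear systems}, SIAM J. Control \textbf{13} (1975), 493--520.

\bibitem[FPT]{FPT} R. Frassek, V. Pestun, A. Tsymbaliuk, \emph{Lax matrices from antidominantly shifted Yangians and quantum affine algebras: A-type}, Adv. Math. \textbf{401} (2022), 108283.

\bibitem[FT]{FT} R. Frassek, A. Tsymbaliuk, \emph{Rational Lax matrices from antidominantly shifted extended Yangians: BCD types}, Comm. Math. Phys. \textbf{392} (2022), 545--619.

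\bibitem[GW]{GW} T. Gannon, B. Webster, \emph{Functoriality of Coulomb branches}, arXiv:2501.09962.

\bibitem[GKLO]{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, \emph{On a class of representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys. \textbf{260} (2005), 511--525.

\bibitem[GNW]{GNW} L. Guerrieri, X. Ni, J. Weyman, \emph{An ADE correspondence for grade three perfect ideals}, arXiv:2407.02380.

\bibitem[HZ]{HZ} D. Hernandez, H. Zhang, \emph{Shifted Yangians and polynomial $R$-matrices}, arXiv:2103.10993.

\bibitem[HP]{HP} Z. Hua, A. Polishchuk, \emph{Shifted Poisson geometry and meromorphic matrix algebras over an elliptic curve}, arXiv:1712.01659.

\bibitem[HM]{HM} J. C. Hurtubise, E. Markman, \emph{Surfaces and the Sklyanin bracket}, arXiv:math/0107010.

\bibitem[J]{J} S. Jarvis, \emph{Euclidean monopoles and rational maps}, Proc. London Math. Soc. \textbf{77} (1998), 170--192.

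\bibitem[KR]{KR} V. Krylov, L. Rybnikov, \emph{Bethe subalgebras in antidominantly shifted Yangians}, arXiv:2205.04700.

\bibitem[MW]{MW} D. Muthiah, A. Weekes, \emph{Symplectic leaves for generalized affine Grassmannian slices}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023), 287--298.

\bibitem[Sh]{Sh} A. Shapiro, \emph{Poisson geometry of monic matrix polynomials}, arXiv:1405.3909.

\bibitem[T]{T} C. Teleman, \emph{The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. \textbf{23} (2021), 3497--3520.

\bibitem[W]{W} J. Weyman, \emph{Generic free resolutions and root systems}, Ann. Inst. Fourier \textbf{68} (2018), 1241--1296.

\end{thebibliography}

\end{document}
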